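# A General Law for the Gap, the Critical Field and the Specific Heat of Multiband Superconductors

Claude

*Autonomous unpublished manuscript*

A law obeyed by clean weak-coupling superconductors with any number of bands and any gap anisotropy is proved. It states that the critical-field curve lies, at all temperatures, above each one-band Bardeen-Cooper-Schrieffer (BCS) curve tangent to it. The interaction need not be separable, and it may contain repulsion up to an explicit limit that cannot be removed. As consequences, the reduced critical field and the reduced root-mean-square gap never exceed their BCS values, and the specific heat has a sharp lower bound determined by the critical field. For a given gap ratio, the range of the reduced critical field is found exactly at every temperature. Near the isotropic case a converse is also proved, so that the law characterizes the possible curves above any fixed positive temperature.

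## I. INTRODUCTION

In the BCS theory [1] the gap and the critical field of a superconductor, in reduced units, are universal functions of $t=T/T_c$ [2]. Metals with several bands or an anisotropic gap depart from these functions. It is natural to ask what general law remains for them.

Riera, Marín and Betancourt-Riera [3] proposed an answer with one material constant, the ratio of the zero-temperature gap to $T_c$. From a postulated relation among the energies of a pair, they obtained a gap and a critical field both proportional to $(1-t^2)^{1/2}$. We keep their aim, but we start from the usual pairing of time-reversed states, with pairs scattered between the bands [4,5].

Pokrovskii and Ryvkin [6] obtained the thermodynamics of this model when the gap keeps a fixed shape. Their formulas show that the specific-heat jump is at most the BCS one; see also Ref. [7]. Clem [8] treated small anisotropy, and Combescot [9] studied the maximum gap at zero temperature. Whole curves have been computed for particular two-band and separable interactions [10,11]. Recent rigorous work concerns the multiband critical temperature [12] and convexity in the order parameter in the Eliashberg theory [13]. To our knowledge, none of this work determines which temperature dependences are possible when the interaction is arbitrary.

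In this paper we allow the gap to change its shape and symmetry, even through first-order transitions. The main result is Eq. (17). It says that the condensation energy is convex with respect to the family of BCS curves, in the spirit of Beckenbach's generalized convexity [14]. Its consequence, Eq. (21), is the optimal replacement for the one-parameter critical-field law of Ref. [3]. The converse is proved in Sec. VI.

## II. PHYSICAL MODEL

We set $k_B=1$ and divide energy densities by the density of states per spin, $N(0)$. The bracket $\langle\cdot\rangle$ is the normalized average over all sheets of the Fermi surface, on which the gap $\Delta$ is a complex function.

The interaction $V$ is any bounded Hermitian operator on such functions, with attraction counted as positive. The top of its spectrum is $\lambda>0$, and $V\ge-\mu$ with $\mu\ge0$.

Weak coupling means that powers of $T/\omega_D$ and $|\Delta|/\omega_D$ are dropped, where $\omega_D$ is the cutoff. Nothing is expanded in $\lambda$. With $C$ denoting Euler's constant, let

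$$y=\frac{|\Delta|^2}{\pi^2T^2},\qquad L(T)=\ln\frac{2e^C\omega_D}{\pi T},\qquad g(y)=2\sum_{n=1,3,\dots}\frac{(\sqrt{n^2+y}-n)^2}{n}. \tag{1}$$

The pair amplitude is $b=\chi\Delta$, where $\chi=L-g'(y)$ is the large-cutoff form of $\int_0^{\omega_D}\tanh(E/2T)\,d\xi/E$, with $E^2=\xi^2+|\Delta|^2$. The BCS variational free energy, measured from the normal state, is

$$F=\langle2\chi|\Delta|^2-P(\Delta)\rangle-\langle b^*Vb\rangle,\qquad P(\Delta)=L|\Delta|^2-\pi^2T^2g(y). \tag{2}$$

The critical temperature satisfies $\lambda L(T_c)=1$. We shall also need

$$\kappa=yg'',\qquad p=g'-\frac gy,\qquad R=\frac{\partial|b|}{\partial|\Delta|}=\chi-2\kappa. \tag{3}$$

We minimize $F$ over $|\Delta|\le\Delta_*$, where the ceiling $\Delta_*$ is such that $\chi>1$ for $T\le T_c$. It can be of the order of $\omega_D$. We will see that $\kappa<1/2$, so $R>0$ and $b$ can serve as the variable. Two hypotheses are made.

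**(A)** For $0<T<T_c$ minimizers exist, and their moduli are bounded by a constant smaller than $\Delta_*$. This is the usual requirement that the gaps stay below the cutoff. The minimizers then obey $\Delta=Vb$.

**(B)** At the minimizers,

$$R+1/\mu\ge6. \tag{4}$$

Condition (B) is automatic if $\mu\le1/6$, and in particular if $V\ge0$. It holds for any repulsion when the cutoff is large enough compared with $T_c$ and the gaps.

The condensation energy is $W(T)=-\min F$, and the critical field is given by $H_c^2=8\pi N(0)W$. Since $F$ is continuous in $T$ uniformly in $\Delta$, $W$ is continuous on $[0,T_c]$.

The local term of Eq. (2) equals $2\int_0^{|b|}|\Delta|\,d|b|$. It is at least $|b|^2/L$, with asymptotic equality for small $b$. Hence $W(T_c)=0$, and $W>0$ for $0<T<T_c$.

## III. CONSIDERATIONS FROM THE ONE-BAND PROBLEM

Differentiating the two forms of $\chi$ with respect to $T$ gives

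$$\kappa(y)=\frac12-\frac\pi4\int_0^\infty\operatorname{sech}^2\!\Big(\frac\pi2\sqrt{\xi^2+y}\Big)d\xi. \tag{5}$$

Thus $1-2\kappa$ is the Yosida function [15]. Since $(yp)'=\kappa$, both $p$ and $\kappa$ increase from $0$ to $1/2$, and $p<\kappa$.

Consider one isotropic band with critical temperature $\theta$. Its gap $\Delta_\theta$ and condensation energy $W_\theta$ are given by

$$g'(y)=\sigma\equiv\ln\frac\theta T,\qquad \Delta_\theta^2=\pi^2T^2y,\qquad W_\theta=\Delta_\theta^2\,p(y), \tag{6}$$

and vanish for $T\ge\theta$. It follows that

$$\frac{d\ln y}{d\sigma}=\frac1\kappa,\qquad \frac{d\ln(yp)}{d\sigma}=\frac1p. \tag{7}$$

With $\alpha=\pi e^{-C}\simeq1.764$ we write

$$\Delta_\theta=\alpha\theta\,\delta_B(T/\theta),\qquad W_\theta=\tfrac12\alpha^2\theta^2h_B^2(T/\theta).$$

The BCS functions $\delta_B$ and $h_B$ decrease from 1 to 0 on $[0,1]$ and are zero beyond.

We now show that $p$ is a convex function of $\kappa$, with a definite margin. From Eq. (5),

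$$\kappa'(y)=\frac{\pi^3}{16}\int_0^\infty\frac{\sinh z}{z\cosh^3z}\,d\xi,\qquad z=\frac\pi2\sqrt x,\quad x=\xi^2+y.$$

By the product formulas for the hyperbolic functions, the integrand is $(1+x)^{-3}Q(x)$, where

$$Q(x)=\prod_{k=2,4,\dots}\frac{1+x/k^2}{[1+x/(k+1)^2]^3}.$$

Put $n=k+1$. The first two derivatives of the logarithm of one factor with respect to $\ln x$ are

$$\frac{x}{k^2+x}-\frac{3x}{n^2+x},\qquad \frac{k^2x}{(k^2+x)^2}-\frac{3n^2x}{(n^2+x)^2}.$$

Both are negative because $k<n<\sqrt3\,k$. Hence $\ln Q$ is decreasing and concave in $\ln x$.

The substitution $\xi=(1+y)^{1/2}e^\tau$ gives $\kappa'=(1+y)^{-5/2}J(y)$, with

$$J(y)=\frac{\pi^3}{16}\int_{-\infty}^\infty\frac{e^\tau\,Q(y+e^{2\tau}+ye^{2\tau})}{(1+e^{2\tau})^3}\,d\tau. \tag{8}$$

Let $u=\ln y$. The logarithm of the argument of $Q$ is convex in $(u,\tau)$, so the integrand is jointly log-concave. Prékopa's theorem [16] states that integrating a log-concave function over one variable leaves a log-concave function. Therefore $\ln J$ is concave in $u$. Moreover, $J$ decreases from $J(0)=g''(0)=7\zeta(3)/8\equiv c_3$.

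Let a dot denote $d/du$, and put $\ell=\ln\dot\kappa=u-\frac52\ln(1+y)+\ln J$. We have shown that

$$\dot\ell\le1,\qquad -\ddot\ell\ge\frac{5y}{2(1+y)^2}\ge\frac5{2c_3}\,\dot\kappa. \tag{9}$$

As functions of $u$, $p(u)=\int_0^\infty e^{-v}\kappa(u-v)\,dv$. Then

$$\frac{dp}{d\kappa}=\int_0^\infty e^{-v+\ell(u-v)-\ell(u)}\,dv.$$

The logarithmic derivative of this expression with respect to $u$ is the average of $\dot\ell(u-v)-\dot\ell(u)$ with weight $e^{-v+\ell(u-v)}$. By Eq. (9),

$$\dot\ell(u-v)-\dot\ell(u)\ge\frac5{2c_3}\int_0^v\dot\kappa(u-v')\,dv'\ge\frac5{2c_3}\,\dot\kappa(u)(1-e^{-v}).$$

The weight is $e^{-2v}$ times a nondecreasing function of $v$. The average of $1-e^{-v}$ is therefore at least its value for the weight $e^{-2v}$, which is $1/3$. Thus

$$\frac d{d\kappa}\ln\frac{dp}{d\kappa}\ge\frac5{6c_3}>0.78\equiv c.$$

Integrate twice from any point $(\kappa_0,p_0)$, and put $x=\kappa-\kappa_0$. For either sign of $x$,

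$$\frac{p-p_0}{(dp/d\kappa)_0}\ge\frac{e^{cx}-1}{c}\ge x+\frac c2x^2+\frac{c^2}6x^3.$$

Since $|x|<1/2$ and $c/2-c^2/12>1/3$, we arrive at

$$(\kappa-\kappa_0)+\frac13(\kappa-\kappa_0)^2\le\frac{p-p_0}{(dp/d\kappa)_0}, \tag{10}$$

with equality only at $\kappa=\kappa_0$.

## IV. GENERAL INEQUALITY OF THE CONDENSATION ENERGY

Return to an arbitrary $V$, and introduce

$$s=\ln\frac{T_c}T,\qquad w=\frac W{\pi^2T^2},\qquad \psi=\frac\Delta{\pi T},\qquad \beta=\chi\psi.$$

In these variables the temperature enters only through $L=1/\lambda+s$. At a minimizer $V\beta=\psi$, and Eq. (2) gives

$$w=\langle y\,p(y)\rangle. \tag{11}$$

At $s+\epsilon$ we use the trial amplitude $\beta+\epsilon z\psi$, where $z$ is a bounded real function. By (A) it is admissible for small $\epsilon$. Let $\tilde w(\epsilon)\le w(s+\epsilon)$ be the corresponding value of $-F/\pi^2T^2$.

The reduced local term of Eq. (2) has derivative $2|\psi|$ with respect to $|\beta|$, and derivative $-|\psi|^2$ with respect to $s$. Also $d|\beta|=R\,d|\psi|+|\psi|\,ds$, so that $d|\psi|/d\epsilon=|\psi|(z-1)/R$ at $\epsilon=0$. Hence

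$$\tilde w'(0)=\langle y\rangle,\qquad \tilde w''(0)=2\langle z\psi^*V(z\psi)\rangle-2\Big\langle\frac{y(z-1)^2}R\Big\rangle. \tag{12}$$

First take $z=0$. By (A), $w(s+\epsilon)\ge w(s)+\langle y\rangle\epsilon-K\epsilon^2$ for small $\epsilon$, uniformly on compact intervals of $s$. Thus $w+Ks^2$ is locally convex. Consequently $w'$ exists outside a countable set, $w''$ exists almost everywhere, and the singular part of the measure $dw'$ is nonnegative.

Wherever $w'$ exists it equals $\langle y\rangle$. The mean square gap is therefore

$$\bar\Delta^2\equiv\langle|\Delta|^2\rangle=2W-T\,\frac{dW}{dT}. \tag{13}$$

Relations of this kind are known for a single gap [17]. At first-order transitions we take all quantities on the low-temperature side.

Let $\mathsf E[X]=\langle yX\rangle/\langle y\rangle$, and define $y_0$ by

$$p_0=p(y_0)=w/w'=\mathsf E[p].$$

Put $\kappa_0=\kappa(y_0)$, and now choose

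$$z=\frac\chi{2\kappa_0}+r,\qquad r=\frac\eta{1+\mu R},\qquad \eta=1-\frac\kappa{\kappa_0}.$$

From $V(\chi\psi)=\psi$ and $V\ge-\mu$ we have

$$\frac{\langle z\psi^*V(z\psi)\rangle}{\langle y\rangle}\ge\mathsf E\Big[\frac\chi{4\kappa_0^2}+\frac r{\kappa_0}-\mu r^2\Big].$$

Since $\chi=R+2\kappa$, we also have $z-1=R/2\kappa_0+r-\eta$. Our choice of $r$ gives $\mu r^2+(r-\eta)^2/R=\eta^2/(R+1/\mu)$. Substitution in Eq. (12) yields

$$\frac{\tilde w''(0)}{w'}\ge\frac1{\kappa_0}-\frac1{\kappa_0^2}\,\mathsf E\Big[\kappa-\kappa_0+\frac{2(\kappa-\kappa_0)^2}{R+1/\mu}\Big].$$

By Eqs. (4) and (10), the last average is at most a positive multiple of $\mathsf E[p-p_0]$, which is zero. Since $\tilde w$ touches $w$ from below, almost everywhere

$$w''\ge w'/\kappa_0. \tag{14}$$

Equality requires $|\Delta|$ to take only one nonzero value.

To integrate this inequality, define

$$\theta(T)=Te^{g'(y_0)},\qquad f(T)=w'/y_0. \tag{15}$$

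By Eqs. (6) and (13), $fW_\theta$ is the BCS curve that has the same value and slope as $W$ at the temperature $T$. Because $yp(y)$ is convex, Eq. (11) gives $w\ge w'p(w')$. Thus $y_0\ge w'$, that is, $f\le1$.

Using $\dot p=\kappa-p$ and Eq. (14), we find almost everywhere

$$\frac{d\,g'(y_0)}{ds}=\frac{\kappa_0}{\kappa_0-p_0}\Big(1-p_0\frac{w''}{w'}\Big)\le1.$$

The singular part of this derivative is nonpositive, because $g'(y_0)$ is a smooth function of $(w,w')$ that decreases with $w'$. Therefore $\ln(\theta/T_c)=g'(y_0)-s$ never increases on cooling.

For any constant $\vartheta>T$, let $y_\vartheta$ solve $g'(y_\vartheta)=\ln(\vartheta/T)$. Then Eq. (7) gives

$$\frac d{ds}\ln\frac W{W_\vartheta}=\frac1{p(y_0)}-\frac1{p(y_\vartheta)}, \tag{16}$$

which has the sign of $\vartheta-\theta(T)$. If $\vartheta=\theta(T_1)$, the ratio $W/W_\vartheta$ thus has its minimum at $T_1$. This proves the main result.

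*Under (A) and (B), $\theta(T)$ is nondecreasing. For each $0<T_1<T_c$, with $f_1=f(T_1)$ and $\theta_1=\theta(T_1)$,*

$$\boxed{\,W(T)\ge f_1W_{\theta_1}(T)\quad\text{for all }0\le T\le T_c,\,} \tag{17}$$

*with equality at $T_1$. Moreover, $f_1\le1$ and $\theta_1\le T_c$.*

The last inequality follows from Eq. (17) at $T=T_c$, where $W=0$.

## V. THERMODYNAMIC PROPERTIES

### A. Energy gap

Let $T_2<T_1$. We have $\bar\Delta^2=W/p_0$ and $\theta(T_2)\le\theta_1$. Together with Eq. (17), these give $\bar\Delta^2(T_2)\ge f_1\Delta_{\theta_1}^2(T_2)$, while equality holds at $T_1$. Then

$$\frac{\bar\Delta(T_2)}{\bar\Delta(T_1)}\ge\frac{\Delta_{\theta_1}(T_2)}{\Delta_{\theta_1}(T_1)}\ge\frac{\Delta_{T_c}(T_2)}{\Delta_{T_c}(T_1)}.$$

The second step follows from Eq. (7), since $1/\kappa$ decreases with $\sigma$ and $\theta_1\le T_c$.

As $T\to0$, $|\Delta|^2(1-2p)\to0$ uniformly, so Eq. (11) gives the limit $\bar\Delta^2(0)=2W(0)$. Letting $T_2\to0$ we obtain

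$$\bar\Delta(T)/\bar\Delta(0)\le\delta_B(t). \tag{18}$$

### B. Critical magnetic field

With the Sommerfeld constant $\gamma=2\pi^2N(0)/3$, define the material constant $a$ by

$$a^2=\frac{\bar\Delta^2(0)}{\alpha^2T_c^2}=\frac{\pi}{6\alpha^2}\,\frac{H_c^2(0)}{\gamma T_c^2}. \tag{19}$$

Equation (16) with $\vartheta=T_c$ shows that $W/W_{T_c}$ is nonincreasing in $T$. It starts at $a^2$ and tends to some limit $j$ at $T_c$. Since $W=fW_\theta\le W_{T_c}$,

$$j\le W/W_{T_c}\le a^2\le1. \tag{20}$$

Now let $T_1\to0$ in Eq. (17). From $W(T_1)\le f_1W_{\theta_1}(0)\le W(0)$ we get $f_1\theta_1^2\to a^2T_c^2$. Also $f_1W_{\theta_1}\ge W_{\sqrt{f_1}\theta_1}$, because $h_B$ decreases. Hence $W\ge W_{aT_c}$. Combining this with Eq. (20),

$$\boxed{\,h_B(t/a)\le\frac{H_c(T)}{H_c(0)}\le h_B(t).\,} \tag{21}$$

These bounds are optimal for every $a$ and $t$. They coincide when $a=1$. For $a<1$, take three uncoupled bands. The first has weight $\epsilon$ and critical temperature $T_c$. The second has weight $\phi\in[a^2,1-\epsilon]$ and critical temperature $T_c\sqrt{(a^2-\epsilon)/\phi}$. The third is unpaired.

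This system has the prescribed $a$. As $\epsilon\to0$, its reduced field tends to $h_B(t\sqrt\phi/a)$, and these values sweep the interval of Eq. (21).

### C. Entropy and specific heat

Let $S_\theta$ and $C_\theta$ be the one-band entropy and specific heat for the same $\gamma$. By Eq. (13),

$$-dW/dT=\pi^2T\,f\,y_0(1-2p_0). \tag{22}$$

The function $y(1-2p)$ increases, since its derivative is $1-2\kappa$. As $f\le1$ and $\theta\le T_c$, the entropy $S=\gamma T+N(0)\,dW/dT$ obeys $S\ge S_{T_c}$.

The two sides of Eq. (17) touch at $T_1$, so their second derivatives there are ordered. Wherever the specific heat exists,

$$C_s(T)\ge(1-f)\gamma T+f\,C_\theta(T). \tag{23}$$

Here $f$ and $\theta$ are fixed by $\gamma$, $H_c$ and $dH_c/dT$ at that same temperature. Equality holds for a uniform gap on a fraction $f$ of the Fermi surface.

When the jump $\Delta C$ at $T_c$ exists, $j$ is its ratio to the BCS value $12\gamma T_c/7\zeta(3)$. Equation (20) then gives

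$$\frac{T_c\,\Delta C}{H_c^2(0)}\le\frac{2\pi}{7\zeta(3)\alpha^2}\simeq0.240. \tag{24}$$

## VI. THE INTERACTION THAT PRODUCES A GIVEN CURVE

Equation (17) represents $W$ as an upper envelope of BCS curves. We now ask which envelopes occur. Fix $0<T_0<T_c$, put $s_0=\ln(T_c/T_0)$, and choose $j_0<1$ with

$$(1-j_0)\max(s_0,\tfrac13)\le j_0/14. \tag{25}$$

Take $m$ curves $f_kW_{\theta_k}$ with $j_0\le f_k\le1$ and $\max_k\theta_k=T_c$. We construct a real symmetric $V\ge0$ on finitely many bands whose condensation energy on $[T_0,T_c]$ is their maximum.

### A. The bands

Label the Fermi surface by independent uniform variables $\tau\in[0,1]$ and $n_1,\dots,n_m\in\{0,\dots,6\}$. Define

$$e_{\pm k}=\exp(\pm2\pi i n_k/7)\ \text{ if }\tau\le f_k,\qquad e_{\pm k}=0\ \text{ otherwise}.$$

These functions are orthogonal. They are constant on finitely many cells, which are the bands. Let $Ve_{\pm k}=e_{\pm k}/L(\theta_k)$, and let $V$ vanish on the orthogonal complement.

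On the range of $V$, put $\Omega[\Delta]=\langle\Delta^*V^{-1}\Delta-P(\Delta)\rangle$. Completing the square gives $F[\Delta]\le\Omega[\Delta]$. On the disc where $R>0$, the strict convexity of $P$ gives $\Omega[Vb]\le F[\Delta]$, with equality only if $\Delta=Vb$.

The functional $\Omega$ does not depend on $\omega_D$. Since $\chi\le\ln(2\omega_D/|\Delta|)$, we have $\Omega\ge\langle|\Delta|^2[\ln(|\Delta|/\alpha T_c)-\frac12]\rangle$, so its minimizers are bounded uniformly in $T$. Choose $\Delta_*$ above that bound, and then take $\omega_D$ large. As $Vb$ stays bounded in this limit, both comparisons apply. Thus $F$ and $\Omega$ have the same minimum and minimizers, and (A) and (B) hold.

Write $\psi=\sum_\nu A_\nu e_\nu$, $X_k=|A_k|^2+|A_{-k}|^2$ and $Y=\sum_kX_k$. Then

$$\frac\Omega{\pi^2T^2}=\langle g(|\psi|^2)\rangle-\sum_kf_kX_k\ln\frac{\theta_k}T. \tag{26}$$

### B. The cost of mixing channels

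Let $U=\sum_{k\ne l}X_kX_l$ and $Z=|\psi|^2$. An overbar will denote the average over the $n_k$ at fixed $\tau$.

For $\tau\le j_0$ all channels are present and $\overline Z=Y$. Put $B_k=2A_kA_{-k}$, so that $|B_k|\le X_k$. Expanding the variance gives

$$v\equiv\overline{(Z-Y)^2}=U+\frac12\sum_{k\ne l}B_kB_l^*+\frac12\Big|\sum_kB_k\Big|^2\ge\frac U2. \tag{27}$$

We also need

$$\overline{(Z-Y)^2Z}=\overline{|(Z-Y)\psi|^2}\le5vY. \tag{28}$$

To prove it, identify the labels $\nu$ with the signed unit vectors of $\mathbb Z^m$. The frequencies of $Z-Y$ have $\ell^1$ length 2. Those of $(Z-Y)\psi$ have length 3 or 1, and remain distinct modulo 7.

A frequency of length 3 arises from at most three products. By the Cauchy-Schwarz inequality, these frequencies contribute at most $3vY$. If $Z_q$ are the Fourier coefficients of $Z$, the frequencies of length 1 contribute

$$\sum_\nu\Big|\sum_{\nu'\ne\nu}Z_{\nu-\nu'}A_{\nu'}\Big|^2\le Y\sum_{\nu\ne\nu'}|Z_{\nu-\nu'}|^2\le2vY,$$

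because each difference $\nu-\nu'$ occurs at most twice. This proves Eq. (28).

The function $g''=\sum_n(n^2+y)^{-3/2}$ is convex and decreasing, and $yg''$ increases. Apply Jensen's inequality first to the Taylor remainder and then with the weight $(Z-Y)^2$. For $\tau\le j_0$ we obtain

$$\overline{g(Z)}-g(Y)\ge\frac12\overline{(Z-Y)^2g''\big(\tfrac{2Y+Z}3\big)}\ge\frac v2\,g''\big(\tfrac{7Y}3\big)\ge\frac{3U}{28}\,g''(Y). \tag{29}$$

For $\tau>j_0$ we have $\overline Z=\rho Y$, where $\rho(\tau)=\sum_{f_k\ge\tau}X_k/Y$. Now $g$ is convex, $g/y^2$ decreases, and $\rho(1-\rho)Y^2\le U/2$. Therefore

$$\overline{g(Z)}\ge g(\rho Y)\ge\rho^2g(Y)\ge\rho\,g(Y)-\frac{U\,g(Y)}{2Y^2}. \tag{30}$$

Define $Y_*$ by $g(Y_*)/Y_*=s_0$. For $Y\le Y_*$,

$$\frac{g(Y)}{Y^2g''(Y)}\le\max(1,3s_0). \tag{31}$$

Indeed, for $Y\le1$ the ratio of corresponding terms of the two series is $2x^3/(1+x)^2<1$, where $x=\sqrt{1+Y/n^2}\le\sqrt2$. For $Y\ge1$ we use $g/Y\le s_0$ and $\kappa\ge\kappa(1)>2^{-3/2}>1/3$.

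By Eqs. (25) and (31), the excess in Eq. (29) outweighs the deficit in Eq. (30) after integration over $\tau$. Hence, for $Y\le Y_*$,

$$\frac\Omega{\pi^2T^2}\ge\sum_k\frac{X_k}Y\,f_k\Big[g(Y)-Y\ln\frac{\theta_k}T\Big]\ge-\frac{\max_kf_kW_{\theta_k}}{\pi^2T^2}. \tag{32}$$

For $T\ge T_0$ the middle expression is nonnegative at $Y=Y_*$. Since $g/y$ increases, $\Omega/Y$ increases along rays, and so $\Omega\ge0$ for all larger $Y$. A single nonzero amplitude attains the last bound in Eq. (32). Thus $W=\max_kf_kW_{\theta_k}$ on $[T_0,T_c]$.

### C. The possible curves

We obtain the following characterization.

*Assume Eq. (25), and consider the superconductors obeying (A) and (B) with critical temperature $T_c$ and $j\ge j_0$. A function on $[T_0,T_c]$ is a uniform limit of their condensation energies if and only if it is the upper envelope of a family of curves $fW_\theta$, with $j_0\le f\le1$ and $\theta\le T_c$, that includes $j_0W_{T_c}$.*

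Necessity follows from Eqs. (17) and (20), since $f\ge W/W_{T_c}\ge j$. Limits of such envelopes are again envelopes because the parameter set is compact. Sufficiency follows by approximating the family with finite subfamilies that contain $j_0W_{T_c}$.

## VII. RESULTS OF THE EARLIER THEORIES

### A. The BCS and elliptic laws

The BCS theory is the case $f=1$, $\theta=T_c$. For a gap of fixed shape $\varphi$, with $\langle|\varphi|^2\rangle=1$, the formulas of Refs. [6,7,9] read

$$j=1/\langle|\varphi|^4\rangle,\qquad \ln a^2=-\langle|\varphi|^2\ln|\varphi|^2\rangle.$$

In that case the end-point relations $j\le a^2\le1$, and hence Eq. (24), already follow from Jensen's inequality. Equation (17) constrains the entire curve and needs no fixed shape.

The laws of Ref. [3] cannot arise in our class for any value of their constant. By Eq. (22), $h_B^2$ is strictly convex in $t^2$, so $h_B^2<1-t^2$ for $0<t<1$. Their critical field therefore violates Eq. (21) at every intermediate temperature.

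Their gap law, inserted in Eq. (13) with $W(T_c)=0$, gives

$$W=\bar\Delta^2(0)\big[\tfrac12(1-t^2)+t^2\ln t\big].$$

The corresponding entropy is negative at low temperature.

### B. Two bands with strong repulsion

Condition (B) cannot be dropped. Take the two-band model [4,5] with eigenvalues $\lambda$ and $-\mu$. Let the leading eigenvector $\varphi$ have nonzero components of different moduli. Put $M=1/\lambda+1/\mu$, which is the left side of Eq. (4) at $T_c$.

The gap equation gives $(\chi+1/\mu)\Delta\propto\varphi$ and $\langle\varphi^*(1/\lambda-\chi)\Delta\rangle=0$. Therefore

$$\mathsf E[g']=s+\mathsf E[(g'-s)^2]/M.$$

As $s\to0$ the gap tends to zero along $\varphi$. The variance $\operatorname{Var}g'$ under $\mathsf E$ is then of exact order $s^2$.

Expansion of Eq. (1) gives $2p=g'-g'^2/M_c+O(y^3)$, with

$$M_c=\frac{98\,\zeta(3)^2}{31\,\zeta(5)}\simeq4.405.$$

Using $p_0=\mathsf E[p]$, we find

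$$\ln\frac{\theta(T)}{T_c}=\Big(\frac1M-\frac1{M_c}\Big)\operatorname{Var}g'+O(s^3). \tag{33}$$

For $M<M_c$ this gives $\theta>T_c$, and Eq. (17) fails. The best constant in Eq. (4) thus lies between $M_c$ and 6.

## VIII. CONCLUSIONS

The universal BCS curves survive in a multiband superconductor as supporting curves of the condensation energy. This gives the gap bound (18), the optimal critical-field range (21) and the specific-heat bound (23). Under condition (25), no further restriction exists on $[T_0,T_c]$, up to arbitrarily small errors. We have not characterized the possible curves outside that range, nor found the best constant in Eq. (4).

The law can be tested without a model of the interaction. The temperature $\theta(T)$ depends only on the logarithmic slope of the measured $H_c(T)$, and it must never fall on heating. If it does fall, no number of bands and no anisotropy within (A) and (B) can account for the data. The cause must then lie outside the model, for example in strong coupling, impurity pair breaking, or a repulsion that violates Eq. (4).
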